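\documentclass[11pt]{amsart}
\usepackage{a4wide,amssymb}

\newcommand{\E}{\mathcal E}
\newcommand{\C}{\mathcal C}
\newcommand{\IN}{\mathbb N}
\newcommand{\IR}{\mathbb R}
\newcommand{\w}{\omega}
\newcommand{\e}{\varepsilon}
\newcommand{\nonM}{\mathrm{non}(\mathcal M)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title{Characterizing normal products of balleans}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{54D15, 51F30, 03E35}
\keywords{Ballean, coarse space, normality, bounded growth, product of balleans, slowly oscillating function.}

\begin{document}
\begin{abstract}
A ballean is a set with a coarse structure. Banakh and Protasov proved that if the product of two unbounded balleans is normal, then its bornology has a linearly ordered base and the factors have bounded growth. We extend this theorem to a characterization of normal finite products. A product of $n\ge3$ unbounded balleans is normal if and only if any two asymptotically disjoint sets in it remain asymptotically disjoint for some larger product coarse structure that has the same bounded sets and a linearly ordered base. For $n=2$ this equivalence is independent of ZFC, and we prove another characterization that holds in ZFC. Under CH there is a ballean with normal square and non-normal cube. Answering a question of Banakh and Protasov, we construct in ZFC two balleans whose product is not normal, although each of them has normal product with every metric space. For balleans with an $\w^\w$-base and a countably based bornology, we reduce the normality of a product to a metrizability property of its factors.
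\end{abstract}
\maketitle

\section{Introduction and survey of results}

By a theorem of Kat\v etov \cite{Kat}, a compact Hausdorff space with hereditarily normal cube is metrizable. The same statement for squares is independent of ZFC \cite{GN}, \cite{LT}. In this paper we characterize normal finite products of balleans and find a similar difference between two and three factors. First we fix the terminology.

A {\em ballean} is a set $X$ with a {\em coarse structure} $\E_X$, that is, a family of reflexive relations on $X$ which covers $X^2=X\times X$ and is closed under compositions, inverses and reflexive subrelations. Members of $\E_X$ are called {\em entourages}, and a cofinal subfamily of $\E_X$ is a {\em base}. For a relation $E$ put $E[A]=\{y:\exists x\in A\;(x,y)\in E\}$. The diagonal is denoted by $\Delta$. A set is {\em bounded} if it lies in $E[\{x\}]$ for some $E\in\E_X$ and $x\in X$; the bounded sets form the {\em bornology} of $X$. The product $X\times Y$ has the base of entourages
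$$E\otimes F=\{((x,y),(x',y')):(x,x')\in E,\ (y,y')\in F\},\qquad E\in\E_X,\ F\in\E_Y.$$
A metric $d$ determines the coarse structure with the base $\{d\le r\}$, $r\in\IN$. A ballean is metrizable exactly when it has a countable base \cite[Theorem 2.1.1]{PZ}. It is called {\em ordinal} if it has a base linearly ordered by inclusion.

We write $A\subset^*B$ if $A\setminus B$ is bounded. Sets $A,B\subset X$ are {\em asymptotically disjoint}, in symbols $A\perp B$, if $E[A]\cap E[B]$ is bounded for all $E\in\E_X$. An {\em asymptotic neighborhood} of $A$ is a set $O$ with $E[A]\subset^*O$ for all $E\in\E_X$. The ballean $X$ is {\em normal} if $A\perp B$ implies that $A$ and $B$ have disjoint asymptotic neighborhoods. This notion is due to Protasov \cite{Prot}, who showed that it passes to subballeans and found the following sufficient condition.

\begin{theorem}[Protasov]\label{t:P} Every ordinal ballean is normal.
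\end{theorem}

Let $\kappa$ be an infinite regular cardinal. We say that $X$ has {\em type $\kappa$} if $X$ is unbounded and its bornology has an increasing base $(K_\alpha)_{\alpha<\kappa}$. In this case any union of fewer than $\kappa$ bounded sets is bounded. A relation $G$ on $X$ is {\em proper} if $G[K]$ and $G^{-1}[K]$ are bounded for all bounded $K$. By a {\em growth entourage} we mean a proper, reflexive, symmetric relation $G$ such that $E\subset^*G$ for all $E\in\E_X$; it need not belong to $\E_X$. A ballean has {\em bounded growth} if it has a growth entourage (see \cite[Proposition 3.1]{BP}). The main result of \cite{BP} (Theorem 1.4 there) reads as follows.

\begin{theorem}[Banakh, Protasov]\label{t:BP} If $X,Y$ are unbounded and $X\times Y$ is normal, then $X$ and $Y$ have bounded growth and have type $\kappa$ for the same $\kappa$.
\end{theorem}

In \cite[Theorem 1.8]{BP} this theorem is reversed for balleans whose coarse structure and bornology have the same cofinality. Later, normality was characterized for Cartesian and bornological products of unbounded metrizable balleans \cite{BP2} and for macrocubes \cite{PP2}. We know of no earlier characterization for arbitrary factors. Our first result says that for three or more factors, every separation in a normal product comes from Theorem~\ref{t:P}.

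\begin{definition} An {\em enlargement} of a ballean $X$ is a ballean $X'$ with the same points, the same bounded sets, and $\E_X\subset\E_{X'}$. A product $\prod_{i=1}^nX_i$ is {\em ordinally separated} if for any asymptotically disjoint sets $A,B$ in it there are enlargements $X_i'$ of $X_i$ such that $\prod_{i=1}^nX_i'$ is ordinal and $A\perp B$ in $\prod_{i=1}^nX_i'$.
\end{definition}

An ordinal ballean of type $\w$ has a countable base, so for factors of type $\w$ the enlargements $X_i'$ are metric spaces. The next theorem is proved in Section~\ref{s:main}.

\begin{theorem}\label{t:main} A product of $n\ge3$ unbounded balleans is normal if and only if it is ordinally separated.
\end{theorem}

To treat two factors we need two more notions.

\begin{definition} A ballean $X$ has the {\em $\kappa$-separation property} if for any sets $A_\alpha,B_\alpha\subset X$, $\alpha<\kappa$, with $A_\alpha\perp B_\beta$ for all $\alpha,\beta$, there are sets $U\perp V$ such that $A_\alpha\subset^*U$ and $B_\alpha\subset^*V$ for all $\alpha$.

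A pseudometric $\rho$ on $X$ {\em vanishes on} a relation $G$ if $G\cap\{\rho\ge\e\}$ is bounded in $X^2$ for each $\e>0$. It is {\em vanishing} if it vanishes on every entourage.
\end{definition}

In Section~\ref{s:two} we complete Theorem~\ref{t:BP} to an equivalence.

\begin{theorem}\label{t:two} The product of unbounded balleans $X,Y$ is normal if and only if for some $\kappa$
\begin{enumerate}
\item $X$ and $Y$ have type $\kappa$ and bounded growth;
\item $X$ and $Y$ have the $\kappa$-separation property;
\item for any disjoint sets $A\perp B$ in $X\times Y$ there are vanishing pseudometrics $\rho_X$ on $X$ and $\rho_Y$ on $Y$ such that $\rho_X(x,x')+\rho_Y(y,y')\ge1$ for all $(x,y)\in A$ and $(x',y')\in B$.
\end{enumerate}
\end{theorem}

Problem 14.1 of \cite{BP} asks whether two normal balleans with bounded growth and countably based bornologies have normal product. Condition (2) shows that the answer is negative.

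\begin{example} Let $X$ be the real line with Wright's $C_0$ coarse structure \cite{Wr}: a reflexive relation $E$ is an entourage if $\{(x,y)\in E:|x-y|\ge\e\}$ is bounded in the plane for every $\e>0$. Then $X$ is normal and has type $\w$ and bounded growth, but $X\times Y$ is not normal for any unbounded ballean $Y$.
\end{example}

\begin{proof} The bounded sets of $X$ are the usual ones, and $\{(x,y):|x-y|\le1\}$ is a growth entourage. If $A\perp B$, then for some $m$ the distance between $A\setminus[-m,m]$ and $B\setminus[-m,m]$ is at least $\frac1m$; otherwise we could choose an unbounded sequence in $A\times B$ lying in an entourage. The open $\frac1{2m}$-neighborhoods of these two sets are disjoint asymptotic neighborhoods of $A$ and $B$. The same observation shows that the sets $A_k=\IN$ and $B_k=\IN+\frac1{k+2}$ violate the $\w$-separation property.
\end{proof}

The next two theorems, proved in Sections~\ref{s:random} and \ref{s:CH}, show that Theorem~\ref{t:main} for $n=2$ is independent of ZFC. Here $\mathfrak d$ is the dominating number and $\nonM$ is the least size of a non-meager set of reals. The hypothesis $\mathfrak d=\w_1<\nonM$ holds after adding $\w_2$ random reals to a model of CH, see \cite{BJ}.

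\begin{theorem}\label{t:random} Let $X,Y$ be balleans of type $\kappa$. If $\kappa>\w$, or if $\mathfrak d=\w_1<\nonM$, then $X\times Y$ is normal if and only if it is ordinally separated.
\end{theorem}

\begin{theorem}\label{t:CH} Under CH there is a countable ballean $X$ such that $X^2$ is normal but not ordinally separated, and $X^3$ is not normal.
\end{theorem}

Our characterizations involve subsets of the product. Some joint condition on the factors is unavoidable, by the following ZFC result of Section~\ref{s:gap}.

\begin{theorem}\label{t:gap} There are balleans $X_0,X_1$ of type $\w$ such that $X_0\times M$ and $X_1\times M$ are normal for every metric space $M$, but $X_0\times X_1$ is not normal.
\end{theorem}

So Theorem~\ref{t:BP} cannot be reversed by imposing any further property on each factor separately. This does become possible in smaller classes. Call a ballean {\em essentially metrizable} if it has a metrizable enlargement with the same pairs of asymptotically disjoint sets. Such a ballean need not be metrizable \cite[Example 6.5]{BP}. Call $X$ {\em tame} if $\E_X$ has a base $(E_p)_{p\in\w^\w}$ satisfying one of two conditions:
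\begin{itemize}
\item[(a)] $E_p\subset E_q$ whenever $p\le q$ (an {\em $\w^\w$-base});
\item[(b)] the set $\{p:s\in E_p\}$ is open in $\w^\w$ for each $s\in X^2$.
\end{itemize}
Condition (b) covers all countable balleans with an analytic base. The last two theorems are proved in Section~\ref{s:metr}.

\begin{theorem}\label{t:tame} A product of $n\ge2$ tame balleans of type $\w$ is normal if and only if each factor is essentially metrizable.
\end{theorem}

\begin{theorem}\label{t:DS} It is consistent with ZFC that a product of $n\ge3$ infinite balleans, in which all bounded sets are finite, is normal if and only if each factor is essentially metrizable.
\end{theorem}

\section{Vanishing pseudometrics}

Call a set $S\subset X^2$ {\em divergent} if $S\cap E$ is bounded for all $E\in\E_X$. Thus $A\perp B$ if and only if $A\times B$ is divergent, and $\rho$ is vanishing if and only if all the sets $\{\rho\ge\e\}$ are divergent. If $G$ is a growth entourage, then $X^2\setminus G$ is divergent. If, in addition, $S$ is divergent, then $\Delta\cup(G\setminus(S\cup S^{-1}))$ is again a growth entourage.

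A pseudometric is {\em uniformly vanishing} if it vanishes on some growth entourage. By the triangle inequality, a pseudometric that vanishes on two proper relations vanishes on their composition.

\begin{lemma}\label{l:basic} Let $X$ be a ballean of type $\kappa$ with a growth entourage $G$.
\begin{enumerate}
\item There are pairwise distinct points $y_\alpha,z_\alpha\in X$, $\alpha<\kappa$, such that for each $E\in\E_X$ there is $\gamma<\kappa$ for which $(y_\alpha,z_\beta)\in E$ implies $\alpha,\beta<\gamma$.
\item $X$ has an enlargement with an increasing base $(\Lambda_\alpha)_{\alpha<\kappa}$ such that each pseudometric vanishing on $G$ vanishes on all $\Lambda_\alpha$.
\item If $\kappa>\w$, then every vanishing pseudometric $\rho$ on $X$ is uniformly vanishing.
\end{enumerate}
\end{lemma}

\begin{proof} 1. Recursively choose $y_\alpha$, and then $z_\alpha$, outside $K_\alpha\cup G[P]$, where $P$ is the set of points chosen before. Any $\gamma$ with $E\setminus G\subset K_\gamma^2$ works.

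2. Let $\Lambda_\alpha$ be the union of $K_\alpha^2$ and the $m$-fold compositions $G^{\circ m}$ for finite $m\le\alpha$, where $G^{\circ0}=\Delta$. This union has fewer than $\kappa$ terms. So $\Lambda_\alpha$ is proper, and pseudometrics vanishing on $G$ vanish on it. Each entourage of $X$, and each composition $\Lambda_\alpha\circ\Lambda_\alpha$, lies in some $\Lambda_\beta$. Hence the symmetric relations $\Lambda_\alpha$ form a base of an enlargement.

3. Countable unions of bounded sets are bounded, so $G\cap\{\rho=0\}$ is a growth entourage.
\end{proof}

A function $f:X\to[0,1]$ is {\em slowly oscillating} if the pseudometric $d_f(x,y)=|f(x)-f(y)|$ is vanishing. We use Protasov's Urysohn Lemma \cite{Prot}: {\em for disjoint sets $A\perp B$ in a normal ballean there is a slowly oscillating $f:X\to[0,1]$ equal to $0$ on $A$ and to $1$ on $B$.}

For a slowly oscillating $f:\prod_{i=1}^nX_i\to[0,1]$ define a pseudometric on $X_i$ by
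$$\rho^f_i(x,x')=\sup\{d_f(u,v):u_i=x,\ v_i=x',\ u_j=v_j\mbox{ for }j\ne i\}.$$
For a relation $E$ on $X_i$ let $\hat E=\Delta\otimes\dots\otimes E\otimes\dots\otimes\Delta$. Since $d_f$ vanishes on $\hat E$ for $E\in\E_{X_i}$, the pseudometric $\rho_i^f$ is vanishing. Changing one coordinate at a time, we get
\begin{equation}\label{eq:sum}
d_f(u,v)\le\sum_{i=1}^n\rho_i^f(u_i,v_i).
\end{equation}

\begin{lemma}\label{l:reduce} Let $X=\prod_{i=1}^nX_i$ be a product of $n\ge2$ unbounded balleans.
\begin{enumerate}
\item If $X$ is ordinally separated, then it is normal.
\item If $X$ is normal and $\rho_i^f$ is uniformly vanishing for all $i$ and all slowly oscillating $f:X\to[0,1]$, then $X$ is ordinally separated.
\end{enumerate}
\end{lemma}

\begin{proof} 1. An asymptotic neighborhood in an enlargement of $X$ is an asymptotic neighborhood in $X$. So Theorem~\ref{t:P} applies.

2. Let $A\perp B$. Removing a bounded set from $A$, we may assume that $A\cap B=\emptyset$. Take $f$ given by the Urysohn Lemma. By Theorem~\ref{t:BP}, all factors have the same type $\kappa$. By Lemma~\ref{l:basic}(2), $X_i$ has an enlargement $X_i'$ with an increasing base $(\Lambda^i_\alpha)_{\alpha<\kappa}$ on whose members $\rho_i^f$ vanishes. The product $X'=\prod_iX_i'$ is an enlargement of $X$ with the increasing base $\hat\Lambda_\alpha^1\circ\dots\circ\hat\Lambda_\alpha^n$, $\alpha<\kappa$.

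Fix $i,\alpha,\e$ and find a bounded $K\subset X_i$ with $\Lambda_\alpha^i\cap\{\rho_i^f\ge\e\}\subset K^2$. For the entourage $E=\Delta\cup K^2$ of $X_i$ we have
$$\hat\Lambda_\alpha^i\cap\{d_f\ge\e\}\subset\hat E\cap\{d_f\ge\e\},$$
and the latter set is bounded. So $d_f$ vanishes on the proper relations $\hat\Lambda_\alpha^i$, and hence on their compositions. Thus $f$ is slowly oscillating on $X'$, and $A\perp B$ in $X'$.
\end{proof}

\section{Proof of Theorem~\ref{t:main}}\label{s:main}

A set $D\subset Y$ is {\em discrete} if it is unbounded and $D^2\setminus\Delta$ is divergent. Let $w(D)$ be the least cardinal $\lambda$ for which there is a bounded set $N$ such that all bounded subsets of $D\setminus N$ have cardinality $<\lambda$. This cardinal is infinite. For every $\mu<w(D)$ and every bounded $N$, the set $D\setminus N$ has a bounded subset of cardinality $\mu$.

The third factor is needed only in the following lemma.

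\begin{lemma}\label{l:key} Let $X\times Y\times Z$ be a normal product of balleans of type $\w$. Let $G$ be a growth entourage of $X$, let $(K_k)_{k\in\w}$ be an increasing base of its bornology, and put $R_k=K_k\setminus\bigcup_{j<k}K_j$. For each $r\in\w$ let $D_r\subset Y$ be discrete and let $S_r\subset X^2$ be a divergent set of the form
$$S_r=\bigcup_{k\in\w}\bigcup_{t\in T_{r,k}}P_t\times Q_t,$$
where the index sets $T_{r,k}$ are disjoint, $|T_{r,k}|<w(D_r)$, and $P_t\subset R_k$, $Q_t\subset G[R_k]$ for $t\in T_{r,k}$. Then there is a divergent set $S$ with $S_r\subset^*S$ for all $r$.
\end{lemma}

\begin{proof} By Theorem~\ref{t:BP}, $Y$ and $Z$ have bounded growth. Let $G_Y$ be a growth entourage of $Y$, and let $y_r,z_r\in Z$ be given by Lemma~\ref{l:basic}(1). Enumerate the pairs $(r,k)$ in type $\w$. Using $|T_{r,k}|<w(D_r)$, recursively identify $T_{r,k}$ with a bounded subset of $D_r$ so that
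\begin{itemize}
\item points from different sets $T_{r,k}$ are not $G_Y$-related;
\item each bounded subset of $Y$ meets only finitely many sets $T_{r,k}$.
\end{itemize}
Consider the sets
$$A=\bigcup_{r,k}\bigcup_{t\in T_{r,k}}P_t\times\{t\}\times\{y_r\},\qquad B=\bigcup_{r,k}\bigcup_{t\in T_{r,k}}Q_t\times\{t\}\times\{z_r\}.$$

We claim that $A\perp B$. Fix an entourage $E_1\otimes E_2\otimes E_3$, and suppose that it relates $(p,t,y_r)\in A$ to $(q,t',z_{r'})\in B$, where $t\in T_{r,k}$. The part of $A$ with a given index $(r,k)$ is bounded, so it suffices to show that only finitely many indices can occur. First, $r,r'<r_0$ for some $r_0$ depending on $E_3$. If $t\ne t'$, then $(t,t')$ lies in the bounded set
$$(E_2\setminus G_Y)\cup\bigcup_{j<r_0}\big(E_2\cap(D_j^2\setminus\Delta)\big),$$
which leaves finitely many indices. If $t=t'$, then $(p,q)$ lies in the bounded set $\bigcup_{j<r_0}(E_1\cap S_j)$. Since $p\in R_k$, this again leaves finitely many indices.

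Let $O_A,O_B$ be disjoint asymptotic neighborhoods of $A,B$. Put
$$S=\bigcup_{r,k}\bigcup_{t\in T_{r,k}}\{(p,q)\in P_t\times Q_t:(q,t,y_r)\notin O_A\}.$$
If $E\in\E_X$ and $(p,q)\in S\cap E$, then the corresponding point $(q,t,y_r)$ lies in the bounded set $\hat E[A]\setminus O_A$. So $q$, and hence $p$, ranges over a bounded set. Thus $S$ is divergent.

Now fix $r$ and put $F=\Delta\cup\{(z_r,y_r)\}\in\E_Z$. If $t\in T_{r,k}$ and $(p,q)\in(P_t\times Q_t)\setminus S$, then $(q,t,y_r)\in\hat F[B]\setminus O_B$. So $q$ lies in a bounded set $K$ that depends only on $r$. Then $R_k$ meets $G[K]$, which is possible for only finitely many $k$. Therefore $S_r\setminus S$ is bounded.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}] The ``if'' part is Lemma~\ref{l:reduce}(1). Assume that $\prod_{i=1}^nX_i$ is normal. By Theorem~\ref{t:BP}, the factors have a common type $\kappa$ and growth entourages $G_i$. Fix a slowly oscillating $f:\prod_iX_i\to[0,1]$ and write $\rho_i=\rho_i^f$. By Lemma~\ref{l:reduce}(2) and symmetry, it suffices to prove that $\rho_1$ is uniformly vanishing. By Lemma~\ref{l:basic}(3) we may assume $\kappa=\w$. Put $G=G_1$ and define $R_k\subset X_1$ as in Lemma~\ref{l:key}.

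Fix an integer $r\ge1$ and put $\e=\frac1r$. For $i\ge2$ the relation $H_i=G_i\cap\{\rho_i<\e\}$ is a growth entourage. Choose a maximal set $D^i\subset X_i$ with no two distinct $H_i$-related points. Then $H_i[D^i]=X_i$, so $D^i$ is unbounded, and hence discrete. Choose a bounded set $N_i$ as in the definition of $w(D^i)$, and a point $o_i\in D^i\setminus N_i$. Put $V=\prod_{i\ge2}(D^i\setminus N_i)$. Let $i(r)\ge2$ be an index with the largest $w(D^i)$, and put $D_r=D^{i(r)}$.

Since $f$ is slowly oscillating, there is a bounded $K\subset X_1$ such that for $x\notin K$ and $u\in\prod_{i\ge2}X_i$, replacing all coordinates $u_i\in N_i$ by $o_i$ changes $f(x,u)$ by less than $\e$. Given any $u$, first move each $u_i$ to an $H_i$-related point of $D^i$, and then make this replacement. By (\ref{eq:sum}), the resulting point $v\in V$ satisfies $|f(x,u)-f(x,v)|<n\e$ for all $x\notin K$. Consequently,
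\begin{equation}\label{eq:net}
x,x'\notin K,\ \rho_1(x,x')>(2n+2)\e\ \Longrightarrow\ \exists v\in V\ \ |f(x,v)-f(x',v)|>2\e.
\end{equation}

For $k\in\w$ let $V_k$ be the set of $v\in V$ such that $f(G[R_k]\times\{v\})$ has diameter $>2\e$. As $\Delta\cup G[R_k]^2$ is an entourage and $f$ is slowly oscillating, $V_k$ is bounded. So the set $T_{r,k}=\{(r,k)\}\times V_k\times\{0,\dots,r\}$ has cardinality $<w(D_r)$. For $t=(r,k,v,j)\in T_{r,k}$ put
$$P_t=\{x\in R_k:|f(x,v)-j\e|\le\tfrac\e2\},\qquad Q_t=\{x\in G[R_k]:|f(x,v)-j\e|\ge\tfrac{3\e}2\}.$$
The union $S_r$ of all these rectangles $P_t\times Q_t$ lies in $\{\rho_1\ge\e\}$, so it is divergent. The pairs in $G$ with a coordinate in $K$ form a bounded set, so (\ref{eq:net}) gives
$$G\cap\{\rho_1>\tfrac{2n+2}r\}\subset^*S_r.$$

Now let $r$ vary. There is $i$ with $i(r)=i$ for infinitely many $r$. Since $n\ge3$, we can choose $l\notin\{1,i\}$. Lemma~\ref{l:key}, applied to $X_1\times X_i\times X_l$, gives a divergent set $S$ with $S_r\subset^*S$ for all these $r$. Then $\rho_1$ vanishes on the growth entourage $\Delta\cup(G\setminus(S\cup S^{-1}))$.
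\end{proof}

\section{Proof of Theorem~\ref{t:two}}\label{s:two}

Assume first that $X\times Y$ is normal. Condition (1) is Theorem~\ref{t:BP}, and (3) follows from the Urysohn Lemma and (\ref{eq:sum}). To check (2) for $X$, let $A_\alpha\perp B_\beta$ for all $\alpha,\beta<\kappa$. Take $y_\alpha,z_\alpha\in Y$ as in Lemma~\ref{l:basic}(1), and consider the disjoint sets
$$A=\bigcup_{\alpha<\kappa}A_\alpha\times\{y_\alpha\},\qquad B=\bigcup_{\alpha<\kappa}B_\alpha\times\{z_\alpha\}.$$
A pair in $(E\otimes F)\cap(A\times B)$ involves only indices below some $\gamma<\kappa$ depending on $F$, and the set $\bigcup_{\alpha,\beta<\gamma}E\cap(A_\alpha\times B_\beta)$ is bounded. Hence $A\perp B$. Let $f$ be given by the Urysohn Lemma. The sets
$$U=\{x:f(x,y_0)\le\tfrac13\},\qquad V=\{x:f(x,y_0)\ge\tfrac23\}$$
are asymptotically disjoint. For each fixed $y$ we have $|f(x,y)-f(x,y_0)|<\frac13$ outside a bounded set of points $x$. So $A_\alpha\subset^*U$ and $B_\alpha\subset^*V$. The argument for $Y$ is symmetric.

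For the converse we first thicken sets along the two axes. Subsets of $X\times Y$ are regarded as relations.

\begin{lemma}\label{l:hull} Assume conditions \textup{(1)} and \textup{(2)}, and let $A\perp B$ in $X\times Y$. There is a set $A^*\perp B$ such that for all bounded $K\subset X$ and $L\subset Y$
\begin{equation}\label{eq:hull}
A\cup(K\times A[K])\cup(A^{-1}[L]\times L)\subset^*A^*.
\end{equation}
\end{lemma}

\begin{proof} Let $G_X,G_Y$ be growth entourages and $(K_\alpha)$, $(L_\alpha)$ increasing bases of the bornologies of $X,Y$. Since $A\perp B$, we have $A[K_\alpha]\perp B[K_\beta]$ for all $\alpha,\beta<\kappa$. So there are sets $U\perp V$ in $Y$ with $A[K]\subset^*U$ and $B[K]\subset^*V$ for all bounded $K$. Put
$$M_\alpha=L_\alpha\cup(A[K_\alpha]\setminus U)\cup G_Y\big[B[G_X[K_\alpha]]\setminus V\big],\qquad A'=\bigcup_{\alpha<\kappa}K_\alpha\times(A[K_\alpha]\setminus M_\alpha).$$
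The sets $M_\alpha$ are bounded, so $K\times A[K]\subset^*A'$ for all bounded $K$.

To see that $A'\perp B$, fix an entourage $E\otimes F$. Choose $\gamma<\kappa$ with
$$E\subset G_X\cup K_\gamma^2,\qquad F\subset G_Y\cup L_\gamma^2,\qquad F\cap(U\times V)\subset L_\gamma^2.$$
Suppose that $E\otimes F$ relates $(x,y)\in K_\alpha\times(A[K_\alpha]\setminus M_\alpha)$ to $(x',y')\in B$. If $\alpha\ge\gamma$, then $x'\in G_X[K_\alpha]$, $y\notin L_\gamma$ and $(y,y')\in G_Y$. Since $y\notin M_\alpha$, we get $y\in U$ and $y'\in V$, and so $y\in L_\gamma$, a contradiction. Therefore $\alpha<\gamma$. Then $x,x'\in E[K_\gamma]$, and $(y,y')$ lies in the bounded set $F\cap(A[K_\gamma]\times B[E[K_\gamma]])$.

Symmetrically, there is $A''\perp B$ with $A^{-1}[L]\times L\subset^*A''$ for all bounded $L$. Put $A^*=A\cup A'\cup A''$.
\end{proof}

Now assume (1)--(3) and let $A\perp B$. Apply Lemma~\ref{l:hull} to $(A,B)$ and then to $(B,A^*)$. We obtain sets $A^*\perp B^*$ satisfying (\ref{eq:hull}) and its analogue for $B$. Removing a bounded set, we make them disjoint. Let $\rho_X,\rho_Y$ be given by condition (3) for $A^*,B^*$. The open $\frac12$-neighborhoods $O_A,O_B$ of $A^*,B^*$ in the pseudometric $\rho=\rho_X+\rho_Y$ are disjoint. By symmetry, it remains to show that $O_A$ is an asymptotic neighborhood of $A$.

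Given $E\otimes F$, choose bounded sets $K,L$ with $\rho_X<\frac14$ on $E\setminus K^2$ and $\rho_Y<\frac14$ on $F\setminus L^2$. Suppose that $E\otimes F$ relates $(x,y)\in A$ to $(x',y')\notin O_A$. Put $x''=x'$ if $(x,x')\in K^2$, and $x''=x$ otherwise. Define $y''$ in the same way using $L$. The $\rho$-distance between $(x'',y'')$ and $(x',y')$ is less than $\frac12$, so $(x'',y'')\notin A^*$. On the other hand,
$$(x'',y'')\in A\cup(K\times A[K])\cup(A^{-1}[L]\times L)\cup(K\times L).$$
By (\ref{eq:hull}), the point $(x'',y'')$ lies in a bounded set $C$ depending only on $K,L$. Hence $(x',y')$ lies in the bounded set $(E\otimes F)[C]$. This proves Theorem~\ref{t:two}.

\section{Proof of Theorem~\ref{t:random}}\label{s:random}

We use Bartoszy\'nski's theorem (see \cite[Section 2.4]{BJ}): {\em for every family of fewer than $\nonM$ functions in $\w^\w$, some function agrees infinitely often with each of them.}

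By a standard argument, the same holds for partial functions $e$ from infinite subsets of $\w$ to a countable set. Indeed, let $\tilde e(j)$ be the restriction of $e$ to the first $j+1$ points of its domain. Choose $\tilde h$ agreeing infinitely often with every $\tilde e$, where each $\tilde h(j)$ is a partial function on $j+1$ points. Pick distinct $k_j\in\mathrm{dom}\,\tilde h(j)$ and take any $h$ with $h(k_j)=\tilde h(j)(k_j)$.

Theorem~\ref{t:random} follows from Lemmas~\ref{l:basic}(3) and \ref{l:reduce}, Theorem~\ref{t:two}, and the next lemma.

\begin{lemma} Assume $\mathfrak d=\w_1<\nonM$. If $X$ has type $\w$, bounded growth and the $\w$-separation property, then each vanishing pseudometric $\rho$ on $X$ is uniformly vanishing.
\end{lemma}

\begin{proof} Take a growth entourage $G$ and a base $(K_k)$ of the bornology with $G[K_k]\subset K_{k+1}$. Put $\|x\|=\min\{k:x\in K_k\}$. The norms of $G$-related points differ by at most $1$. Since $\mathfrak d=\w_1$, there are functions $g_\alpha:\IN\to\w$, $\alpha<\w_1$, such that each $g:\IN\to\w$ is eventually dominated by all but countably many of them. Here $\IN=\{1,2,\dots\}$. Put
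$$S_\alpha=\{(x,y)\in G:\exists r\in\IN\ \ \rho(x,y)\ge\tfrac3r\mbox{ and }\|x\|,\|y\|\ge g_\alpha(r)\}.$$

Suppose that $\rho$ is not uniformly vanishing. Since $\rho$ vanishes on $G\setminus S_\alpha$, no $S_\alpha$ is divergent. So there are $E_\alpha\in\E_X$, an infinite set $I_\alpha\subset\w$, and pairs $(x_k^\alpha,y_k^\alpha)\in E_\alpha\cap S_\alpha$ with $\|x_k^\alpha\|=k$ for $k\in I_\alpha$. Let $r_k^\alpha$ witness the membership in $S_\alpha$. As $\rho$ vanishes on $E_\alpha$, we have $r_k^\alpha\to\infty$ when $k\to\infty$. Keeping uncountably many indices $\alpha$ and shrinking the sets $I_\alpha$, we may assume that all $I_\alpha$ lie in one residue class $I$ modulo $4$.

We shall find sets $A_r,B_r$, $r\in\IN$, with $A_r\perp B_{r'}$ for all $r,r'$, and an uncountable set $\Gamma$ such that
\begin{itemize}
\item[$(\dagger)$] for each $\alpha\in\Gamma$ there are infinitely many $k\in I_\alpha$ such that one of the points $x_k^\alpha,y_k^\alpha$ lies in $A_{r_k^\alpha}$ and the other in $B_{r_k^\alpha}$.
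\end{itemize}
Say that $(\alpha,k)$ is {\em near} a set $M\subset X$ if $x_k^\alpha$ or $y_k^\alpha$ is at $\rho$-distance $<1/r_k^\alpha$ from some point $m_k^\alpha\in M$.
\smallskip

{\em Case 1.} There are a countable $M$ and an uncountable $\Gamma$ such that for each $\alpha\in\Gamma$, infinitely many pairs $(\alpha,k)$ are near $M$. Since $\w_1<\nonM$, some function $k\mapsto(r_k,m_k)\in\IN\times M$ agrees infinitely often with each partial function $k\mapsto(r_k^\alpha,m_k^\alpha)$, $\alpha\in\Gamma$. Put $W_k=\{x:k-1\le\|x\|\le k+1\}$ and
$$A_r=\bigcup_{k\in I,\,r_k=r}\{x\in W_k:\rho(x,m_k)\le\tfrac1r\},\qquad B_r=\bigcup_{k\in I,\,r_k=r}\{x\in W_k:\rho(x,m_k)\ge\tfrac2r\}.$$
Then $(\dagger)$ holds. Points from different sets $W_k$, $k\in I$, are not $G$-related. So $G\cap(A_r\times B_{r'})\subset\{\rho\ge\frac1r\}$, and $A_r\perp B_{r'}$.
\smallskip

{\em Case 2.} Case 1 fails. Then we can recursively choose an uncountable set $\Gamma$ so that for each $\alpha\in\Gamma$, only finitely many pairs $(\alpha,k)$ are near the countable set $\{x_l^\beta,y_l^\beta:\beta\in\Gamma\cap\alpha,\ l\in I_\beta\}$. Delete these $k$ from $I_\alpha$, and put
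$$A_r=\{x_k^\alpha:\alpha\in\Gamma,\ k\in I_\alpha,\ r_k^\alpha=r\},\qquad B_r=\{y_k^\alpha:\alpha\in\Gamma,\ k\in I_\alpha,\ r_k^\alpha=r\}.$$
Again $(\dagger)$ holds. Let $(x_k^\alpha,y_l^\beta)\in G$, where $r_k^\alpha=r$ and $r_l^\beta=r'$. Then $k=l$. The $\rho$-distance between these points is at least $3/r$ if $\alpha=\beta$, and at least $1/\max\{r,r'\}$ otherwise. So $A_r\perp B_{r'}$.
\smallskip

In both cases the $\w$-separation property gives sets $U\perp V$ and a function $g$ such that $\|x\|<g(r)$ for all $x\in(A_r\setminus U)\cup(B_r\setminus V)$. Choose $\alpha\in\Gamma$ such that $g_\alpha$ eventually dominates $g$. Since $r_k^\alpha\to\infty$, condition $(\dagger)$ shows that infinitely many pairs $(x_k^\alpha,y_k^\alpha)\in E_\alpha$ lie in $(U\times V)\cup(V\times U)$. This contradicts $U\perp V$.
\end{proof}

\section{Proof of Theorem~\ref{t:CH}}\label{s:CH}

For $k\ge1$ put $R_k=\{k\}\times\{0,\dots,k\}$. Let $X=\bigcup_kR_k$, $R=\bigcup_kR_k^2$ and $\pi(k,i)=i/k$. For a family $F$ of functions $X\to[0,1]$, let $\C(F)$ consist of all reflexive relations $E$ such that $E\setminus R$ and all the sets $E\cap\{d_f\ge\e\}$, $f\in F$, $\e>0$, are finite. This is a coarse structure whose bounded sets are the finite ones.

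Using CH, list all subsets of $X^2\times X^2$ as $T_\alpha$, $\alpha<\w_1$, and all sequences of pairs of subsets of $X$ as $(A_m^\alpha,B_m^\alpha)_{m\in\w}$, $\alpha<\w_1$. We construct increasing chains of countable families $F_\alpha$ and countably based coarse structures $\E_\alpha\subset\C(F_\alpha)$.

Let $F_0$ consist of $\pi$ and the characteristic functions of singletons. Let $\E_0$ be generated by the finite subsets of $X^2$ and the relation $E_0=\{((k,i),(k,j)):|i-j|\le1\}$. At limit stages take unions. The successor step has two parts.
\begin{itemize}
\item[(i)] Suppose that $A_m^\alpha\perp B_l^\alpha$ in $(X,\E_\alpha)$ for all $m,l$. The square of this metrizable ballean is normal, so Theorem~\ref{t:two} gives disjoint sets $U\perp V$ with $A_m^\alpha\subset^*U$ and $B_m^\alpha\subset^*V$. Add to $F_\alpha$ a slowly oscillating function on $(X,\E_\alpha)$ equal to $0$ on $U$ and to $1$ on $V$, and call the result $F_{\alpha+1}$. If the supposition fails, put $F_{\alpha+1}=F_\alpha$. In either case $\E_\alpha\subset\C(F_{\alpha+1})$.
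\item[(ii)] If $T_\alpha\cap(E\otimes E)$ is infinite for some $E\in\C(F_{\alpha+1})$, let $\E_{\alpha+1}$ be generated by $\E_\alpha$ and one such $E$. Otherwise put $\E_{\alpha+1}=\E_\alpha$.
\end{itemize}
Endow $X$ with the coarse structure $\bigcup_\alpha\E_\alpha$. Then $X$ has type $\w$, the relation $R$ is a growth entourage, and all functions in $F=\bigcup_\alpha F_\alpha$ are slowly oscillating. Sets that are asymptotically disjoint in $X$ are asymptotically disjoint for every $\E_\alpha$. So (i) ensures the $\w$-separation property.

For a finite non-empty $\Phi\subset F$ define a vanishing pseudometric $\rho_\Phi$ to be $\max_{f\in\Phi}d_f$ on $R$ and $1$ outside $R$.

\begin{lemma}\label{l:CH} If $T\subset X^2\times X^2$ is divergent for the ballean $X^2$ and misses its diagonal, then there are $\Phi$ and $\e>0$ such that $\max\{\rho_\Phi(x,x'),\rho_\Phi(y,y')\}\ge\e$ for all $((x,y),(x',y'))\in T$.
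\end{lemma}

\begin{proof} Let $T=T_\alpha$, and write $F_{\alpha+1}$ as an increasing union of finite non-empty sets $\Phi_m$, $m\ge1$. If the lemma fails, choose $t_m=((x_m,y_m),(x_m',y_m'))\in T$ with $\rho_{\Phi_m}(x_m,x_m')<\frac1m$ and $\rho_{\Phi_m}(y_m,y_m')<\frac1m$. Then $E=\Delta\cup\{(x_m,x_m'),(y_m,y_m'):m\ge1\}$ belongs to $\C(F_{\alpha+1})$. Since $F_0$ separates points, no term of $(t_m)$ is repeated infinitely often. So $T\cap(E\otimes E)$ is infinite, and by (ii) the set $T$ is not divergent.
\end{proof}

For $T=A\times B$ the pseudometric $\rho_\Phi/\e$ satisfies condition (3) of Theorem~\ref{t:two}. Hence $X^2$ is normal.

The sets $P=\pi^{-1}(0)$ and $Q=\pi^{-1}(1)$ are asymptotically disjoint in $X$. Suppose that they remain so in an ordinal enlargement of $X$. This enlargement is given by a metric $d$, and $\delta_k=d((k,0),(k,k))\to\infty$. The set
$$S=\bigcup_k\{(x,x')\in R_k^2:d(x,x')\ge\sqrt{\delta_k}\}$$
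is divergent in the enlargement and hence in $X$. Fix $o\in X$ and apply Lemma~\ref{l:CH} to $\{((x,o),(x',o)):(x,x')\in S\}$. We obtain $\Phi$ and $\e$ with $\rho_\Phi\ge\e$ on $S$.

Partition $[0,1]^\Phi$ into finitely many, say $N$, cells of diameter $<\e$ in the maximum metric. Since $\rho_\Phi$ vanishes on $E_0$, for large $k$ the points $(k,0)$ and $(k,k)$ are joined by a chain in $R_k$ whose steps have $\rho_\Phi$-length $<\e$. The map $(f)_{f\in\Phi}$ sends at most two points of a shortest such chain to each cell. So this chain has at most $2N$ points, and none of its steps lies in $S$. Therefore $\delta_k\le2N\sqrt{\delta_k}$ for all large $k$, a contradiction.

It follows that no finite product of unbounded balleans having $X$ as a factor is ordinally separated: consider the copies of $P$ and $Q$ in a slice parallel to $X$. In particular, $X^2$ is not ordinally separated, and $X^3$ is not normal by Theorem~\ref{t:main}.

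\section{Proof of Theorem~\ref{t:gap}}\label{s:gap}

We combine two known colorings of pairs of countable ordinals. Todorcevic's function $\varrho$ \cite[Section 3.1]{Walks} takes values in $\w$, has $\varrho(\alpha,\alpha)=0$, and satisfies
$$\varrho(\xi,\beta)\le\max\{\varrho(\xi,\alpha),\varrho(\alpha,\beta)\},\qquad\varrho(\xi,\alpha)\le\max\{\varrho(\xi,\beta),\varrho(\alpha,\beta)\}$$
for $\xi<\alpha<\beta<\w_1$. Moreover, the sets $F_k(\alpha)=\{\xi\le\alpha:\varrho(\xi,\alpha)\le k\}$ are finite. The inequalities give $F_k(\beta)\cap[0,\alpha]=F_k(\alpha)$ for $k\ge\varrho(\alpha,\beta)$. By Moore's theorem \cite{Moore}, there is $c:[\w_1]^2\to\{0,1\}$ such that for any uncountable $P,Q\subset\w_1$ and $i\in\{0,1\}$ there are $\xi\in P$ and $\eta\in Q$ with $\xi<\eta$ and $c(\xi,\eta)=i$.

Put $T=\w\times\w_1$ and $T_k=\{(j,\xi)\in T:j<k\}$. Call a subset of $T$ bounded if it lies in some $T_k$, and use $\subset^*$ accordingly. For $\alpha<\w_1$ and $i\in\{0,1\}$ let
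$$I^i_\alpha=\big\{(k,\xi)\in\w\times\alpha:c\big(\xi,\min\{\eta\in F_k(\alpha):\eta>\xi\}\big)=i\big\}.$$
The sets $I_\alpha^0,I_\alpha^1$ partition $\w\times\alpha$, and $I_\alpha^i\subset^*I_\beta^i$ for $\alpha<\beta$. In particular, all intersections $I_\alpha^0\cap I_\beta^1$ are bounded.

\begin{lemma}\label{l:gap} If $N\subset T$ and $N\cap I_\alpha^i$ is bounded for all $\alpha$, then $N\subset^*I_\beta^{1-i}$ for some $\beta$.
\end{lemma}

\begin{proof} There are $k_0$ and an uncountable $\Gamma$ with $N\cap I_\alpha^i\subset T_{k_0}$ for all $\alpha\in\Gamma$. Suppose that $P=\{\xi:(k,\xi)\in N\}$ is uncountable for some $k\ge k_0$. Shrinking $\Gamma$ by the $\Delta$-system lemma, we find $\delta<\w_1$ such that the sets $F_k(\alpha)\setminus\delta$, $\alpha\in\Gamma$, are non-empty and pairwise disjoint. Their minima $\alpha'$ are distinct. So there are $\xi\in P\setminus\delta$ and $\alpha\in\Gamma$ with $\xi<\alpha'$ and $c(\xi,\alpha')=i$. Then $(k,\xi)\in N\cap I_\alpha^i$, contrary to $k\ge k_0$.

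Hence $N\setminus T_{k_0}$ is countable and lies in some set $\w\times\beta=I_\beta^0\cup I_\beta^1$. This $\beta$ works.
\end{proof}

For $N\subset T$ and $k\in\w$ let $E(N,k)$ be the equivalence relation on $T\times\{0,1\}$ whose non-trivial classes are $T_k\times\{0,1\}$ and the sets $\{t\}\times\{0,1\}$, $t\in N\setminus T_k$. Let $X_i$ be the set $T\times\{0,1\}$ with the base $E(I_\alpha^i,k)$, $\alpha<\w_1$, $k\in\w$. It is a ballean of type $\w$.

Let $(M,d)$ be a metric space and $A\perp B$ in $X_i\times M$. For $r\in\IN$ let $N_r$ be the set of $t\in T$ for which there are $((t,j),y)\in A$ and $((t,j'),y')\in B$ with $d(y,y')\le r$. All the sets $N_r\cap I_\alpha^i$ are bounded. By Lemma~\ref{l:gap}, there is one $\beta$ with $N_r\subset^*I_\beta^{1-i}$ for all $r$. Put $N=T\setminus I_\beta^{1-i}$. Since $I_\alpha^i\subset^*N$ for all $\alpha$, the relations $E(N,k)$ form a base of a metrizable enlargement $X_i'$ of $X_i$. Given $k$ and $r$, choose $l\ge k$ with $N\cap N_r\subset T_l$. Then
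$$(A\times B)\cap\big(E(N,k)\otimes\{d\le r\}\big)\subset(A\times B)\cap\big(E(\emptyset,l)\otimes\{d\le r\}\big),$$
and the right side is bounded. So $A\perp B$ in the metrizable ballean $X_i'\times M$. By Theorem~\ref{t:P}, $X_i\times M$ is normal.

In $X_0\times X_1$ consider the sets $A=\{((t,0),(t,0)):t\in T\}$ and $B=\{((t,1),(t,1)):t\in T\}$. They are asymptotically disjoint because $I_\alpha^0\cap I_\alpha^1=\emptyset$. Suppose that they have disjoint asymptotic neighborhoods $O_A,O_B$, and put $C=\{t:((t,1),(t,0))\in O_A\}$. For $t\in I_\alpha^0$ the point $((t,1),(t,0))$ lies in $(E(I_\alpha^0,0)\otimes\Delta)[A]$, and for $t\in I_\alpha^1$ it lies in $(\Delta\otimes E(I_\alpha^1,0))[B]$. Hence $I_\alpha^0\setminus C$ and $I_\alpha^1\cap C$ are bounded for all $\alpha$. Applying Lemma~\ref{l:gap} to $T\setminus C$ and to $C$, we get $T\subset^*\w\times\beta$ for some $\beta<\w_1$, which is false. So $X_0\times X_1$ is not normal.

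\section{Proofs of Theorems~\ref{t:tame} and \ref{t:DS}}\label{s:metr}

Let $X$ have type $\w$, with an increasing base $(K_m)$ of its bornology. Denote by $\bar\E_X$ the family of reflexive relations that have bounded intersection with every divergent set. A reflexive relation $H$ belongs to $\bar\E_X$ if and only if
\begin{itemize}
\item[$(*)$] every sequence in $H$ has a subsequence contained in an entourage of $X$.
\end{itemize}
Indeed, a sequence with no such subsequence has unbounded divergent range. Conversely, if $S\subset H$ is unbounded and divergent, then any points $s_m\in S\setminus K_m^2$ violate $(*)$. By $(*)$, $\bar\E_X$ is a coarse structure. It has the same bounded sets as $\E_X$, since the sets $\{x\}\times X$ are divergent, and it has the same divergent sets.

This structure is a relative of the structure $\E_\lambda$ of Protasov and Protasova \cite{PP1}. We also use the following thinning, as in the proof of their Theorem 6. If $G$ is a growth entourage and the sets $S_m\subset G$, $m\in\w$, are unbounded, we can recursively choose $(a_m,b_m)\in S_m$ so that $a_m,b_m\notin K_m$ and $(a_m,b_l)\notin G$ for $m\ne l$. Call such a sequence {\em sparse}.

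\begin{lemma}\label{l:ess} If $X'$ is a metrizable enlargement of $X$ with the same asymptotically disjoint pairs, then $\E_{X'}\subset\bar\E_X$. Consequently, finite products of unbounded essentially metrizable balleans are normal.
\end{lemma}

\begin{proof} The ballean $X'$ has a growth entourage $G$ \cite[Proposition 3.4]{BP}, which also serves for $X$. Suppose that $H\in\E_{X'}$ contains an unbounded set $S$ divergent in $X$. Choose a sparse sequence in $S\cap G$, and put $A=\{a_m\}_{m\in\w}$, $B=\{b_m\}_{m\in\w}$. Then $G\cap(A\times B)\subset S$, so $A\perp B$ in $X$. But $H\cap(A\times B)$ is unbounded, a contradiction.

Now take such enlargements $X_i'$ of the factors of $\Pi=\prod_{i=1}^nX_i$. Applying $(*)$ in each coordinate, we see that all entourages of $\prod_iX_i'$ belong to $\bar\E_\Pi$. Hence $\Pi$ is ordinally separated, and so it is normal.
\end{proof}

\begin{lemma}\label{l:meet} Let $X$ have type $\w$, a growth entourage $G$ and the $\w$-separation property. For any unbounded divergent sets $S_j$, $j\in\w$, there is a divergent set $S$ such that all $S\cap S_j$ are unbounded.
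\end{lemma}

\begin{proof} We shall include $X^2\setminus G$ in $S$, so it suffices to treat sets $S_j\subset G$. Choose a sparse sequence $(a_m,b_m)\in S_{j(m)}$, where each $j$ occurs infinitely often. Put $A_j=\{a_m:j(m)=j\}$ and $B_j=\{b_m:j(m)=j\}$. Since $G\cap(A_j\times B_l)\subset S_j$, we have $A_j\perp B_l$ for all $j,l$. Take $U\perp V$ with $A_j\subset^*U$ and $B_j\subset^*V$, and put $S=(U\times V)\cup(X^2\setminus G)$.
\end{proof}

Lemma~\ref{l:ess} gives the ``if'' parts of both theorems. The next argument follows the pattern of Todorcevic's theorem on analytic gaps \cite{Gaps}.

\begin{proof}[Proof of Theorem~\ref{t:tame}] Let $X$ be a factor of the normal product, with a base $(E_p)$ witnessing tameness. By Theorem~\ref{t:two}, Lemma~\ref{l:meet} applies to $X$. Call $P\subset\w^\w$ {\em small} if there is a countable $\mathcal H\subset\bar\E_X$ such that each $E_p$, $p\in P$, lies in a member of $\mathcal H$. If $\w^\w$ is small, then $\mathcal H$ generates a countably based coarse structure between $\E_X$ and $\bar\E_X$, and we are done.

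Otherwise remove from $\w^\w$ all small basic open sets $[\sigma]$, $\sigma\in\w^{<\w}$. The remainder $N$ is non-empty, and no non-empty set $N\cap[\sigma]$ is small. For each such $\sigma$ the relation $E_\sigma=\bigcup\{E_p:p\in N\cap[\sigma]\}$ is therefore not in $\bar\E_X$, so it contains an unbounded divergent set. By Lemma~\ref{l:meet}, some divergent $S$ has unbounded intersection with all these $E_\sigma$.

Starting with $\sigma_0=\emptyset$, choose $p_m\in N\cap[\sigma_m]$, a pair $s_m\in(S\cap E_{p_m})\setminus K_m^2$, and an initial segment $\sigma_{m+1}$ of $p_m$ properly extending $\sigma_m$. In case (b) take it so long that $s_m\in E_q$ for all $q\in[\sigma_{m+1}]$. The sequence $(p_m)$ converges to $p=\bigcup_m\sigma_m$. In case (b) all $s_m$ lie in $E_p$. In case (a) they lie in $E_q$, where $q=\sup_mp_m\in\w^\w$. Either conclusion contradicts the divergence of $S$.
\end{proof}

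\begin{proof}[Proof of Theorem~\ref{t:DS}] Dow and Stepr\=ans \cite{DS} proved it consistent that every countable Fr\'echet $\alpha_1$-space is first countable. Here $\alpha_1$ means that for countably many sequences converging to a point, some sequence converging to that point contains all but finitely many terms of each. We work in their model.

Let $X$ be a factor of the normal product. By Theorem~\ref{t:BP} it has a growth entourage $G$ and some type $\kappa$. Its bounded sets are finite, so $\kappa=\w$ and $X$ is countable. Given divergent sets $S_r$, $r\in\w$, apply Lemma~\ref{l:key} to the sets $S_r\cap G$, using one-point rectangles. The sets $T_{r,k}$ are then finite, so any discrete $D_r$ will do. Adding $X^2\setminus G$, we get a divergent set $S$ with all $S_r\setminus S$ finite.

Topologize $X^2\cup\{\infty\}$ by making the points of $X^2$ isolated and taking the complements of members of $\bar\E_X$ as basic neighborhoods of $\infty$. An infinite subset of $X^2$ converges to $\infty$ exactly when it is divergent. The space is Fr\'echet by the definition of $\bar\E_X$, and it is $\alpha_1$ by the preceding paragraph. So it is first countable. Thus $\bar\E_X$ has a countable base, and $X$ is essentially metrizable.
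\end{proof}

The ballean $X_0$ of Theorem~\ref{t:gap} is not essentially metrizable. Otherwise, for a suitable metrizable enlargement $M$, Lemma~\ref{l:ess} and $(*)$ would show that $X_0\times X_1$ has the same asymptotically disjoint pairs as its normal enlargement $M\times X_1$, and so is normal. On the other hand, $X_0\times\IR\times\IR$ is normal. Hence the restrictions on the factors in Theorems~\ref{t:tame} and \ref{t:DS} cannot be dropped, and the enlargements in Theorem~\ref{t:main} must be allowed to depend on $A$ and $B$.

\section{Some open problems}

Theorem~\ref{t:CH} leaves two questions about powers.

\begin{problem} Is there a ZFC example of a ballean with normal square and non-normal cube?
\end{problem}

\begin{problem} Does the normality of $X^3$ imply the normality of $X^n$ for all $n$?
\end{problem}

We also do not know whether the third factor is needed in Theorem~\ref{t:DS}.

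\begin{problem} Is the statement of Theorem~\ref{t:DS} consistent for $n=2$?
\end{problem}

\begin{thebibliography}{99}

\bibitem{BP} T.~Banakh, I.~Protasov, {\em The normality and bounded growth of balleans}, arXiv:1810.07979.

\bibitem{BP2} T.~Banakh, I.~Protasov, {\em Constructing balleans}, J. Math. Sci. {\bf 241} (2019), 16--26.

\bibitem{BJ} T.~Bartoszy\'nski, H.~Judah, {\em Set Theory: On the Structure of the Real Line}, A K Peters, 1995.

\bibitem{DS} A.~Dow, J.~Stepr\=ans, {\em Countable Fr\'echet $\alpha_1$-spaces may be first countable}, Arch. Math. Logic {\bf 32} (1992), 33--50.

\bibitem{GN} G.~Gruenhage, P.~Nyikos, {\em Normality in $X^2$ for compact $X$}, Trans. Amer. Math. Soc. {\bf 340} (1993), 563--586.

\bibitem{Kat} M.~Kat\v etov, {\em Complete normality of Cartesian products}, Fund. Math. {\bf 35} (1948), 271--274.

\bibitem{LT} P.~Larson, S.~Todorcevic, {\em Kat\v etov's problem}, Trans. Amer. Math. Soc. {\bf 354} (2002), 1783--1791.

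\bibitem{Moore} J.T.~Moore, {\em A solution to the L space problem}, J. Amer. Math. Soc. {\bf 19} (2006), 717--736.

\bibitem{Prot} I.~Protasov, {\em Normal ball structures}, Mat. Stud. {\bf 20} (2003), 3--16.

\bibitem{PP1} I.~Protasov, K.~Protasova, {\em Closeness and linkness in balleans}, arXiv:1911.10004.

\bibitem{PP2} I.~Protasov, K.~Protasova, {\em The normality of macrocubes and hyperballeans}, arXiv:2006.00893.

\bibitem{PZ} I.~Protasov, M.~Zarichnyi, {\em General Asymptology}, VNTL, Lviv, 2007.

\bibitem{Gaps} S.~Todorcevic, {\em Analytic gaps}, Fund. Math. {\bf 150} (1996), 55--66.

\bibitem{Walks} S.~Todorcevic, {\em Walks on Ordinals and Their Characteristics}, Progr. Math. 263, Birkh\"auser, 2007.

\bibitem{Wr} N.~Wright, {\em $C_0$ coarse geometry and scalar curvature}, J. Funct. Anal. {\bf 197} (2003), 469--488.

\end{thebibliography}
\end{document}
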